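\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{clm}[theorem]{Claim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\op}{\mathbf{op}}
\newcommand{\er}{\mathbf{er}}
\newcommand{\ses}{\mathbf{ses}}
\newcommand{\sro}{\mathbf{sro}}

\title{Tight Bounds for Edge Slides and Empty-Triangle Rotations\\ over Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two noncrossing spanning trees on $n$ points in the plane are connected by $O(n^2)$ edge slides, and by $O(n\log n)$ empty-triangle rotations. We settle two problems of Nichols, Pilz, T\'oth, and Zehmakan about these operations. First, sliding many edges at once saves only a constant factor in the worst case: $\Omega(n^2)$ simultaneous slides may be needed, even if all but one of the points are in convex position. Second, $\Omega(n\log n)$ empty-triangle rotations may be needed. Both bounds are tight, with or without edge labels, and in both cases only a linear lower bound was known. We also improve four bounds for simultaneous operations on edge-labeled trees.
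\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, no three on a line, and let $\T(S)$ be the set of noncrossing straight-line spanning trees on $S$. A single edge exchange may alter a tree across a large part of the plane. We study the cost of insisting that every change be local, and whether that cost can be recovered by making many changes in parallel. Our terminology follows Nichols et al.~\cite{NPTZ}.

\paragraph{Elementary Operations.}
Suppose that $T'\in\T(S)$ arises from $T\in\T(S)$ by removing an edge $pq$ and inserting an edge $pr$.
\begin{itemize}\itemsep0pt
\item Every such step is a \textbf{rotation}.
\item It is an \textbf{empty-triangle rotation} ($\er$) if no edge of $T$ or $T'$ meets the interior of the triangle $pqr$. In particular, this interior contains no point of $S$.
\item It is an \textbf{edge slide} if, in addition, $qr$ belongs to both trees.
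\end{itemize}

\paragraph{Simultaneous Operations.}
A \emph{simultaneous} operation, also called a \emph{round}, replaces $T\in\T(S)$ by a tree $T'\in\T(S)$ such that $T\cup T'$ is noncrossing. The removed edges must be matched bijectively to the inserted edges, and each matched pair must satisfy the conditions of the elementary operation with respect to $T$ and $T'$. We write $\sro$ and $\ses$ for simultaneous rotations and simultaneous edge slides.

An operation $\op$ defines a \emph{transition graph} on $\T(S)$. Let $f_\op(n)$ be the largest diameter of this graph over all sets of $n$ points.

\paragraph{Labeled Edges.}
In the labeled model the edges carry the labels $1,\dots,n-1$, and an inserted edge inherits the label of the edge it replaces. Lower bounds for unlabeled trees carry over to this model.

\paragraph{Organization.}
Section~\ref{sec:er} treats empty-triangle rotations, and Section~\ref{sec:es} treats simultaneous edge slides. Both lower bound proofs are self-contained. Labeled trees are the subject of Section~\ref{sec:lab}, and Section~\ref{sec:con} lists what remains open.

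\subsection{Contributions and Related Previous Results}

Table~\ref{tbl} compares our results with the bounds of~\cite{NPTZ}, where closing these gaps is posed as an open problem. Our main results are the first two rows.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
Operation & Setting & Old Lower Bd. & Old Upper Bd. & New Bound\\
\hline\hline
Sim.\ Edge Slide & general & $\Omega(n)$ & $O(n^2)$ & $\Theta(n^2)$ [Thm.~\ref{thm:ses}]\\
Empty-Tri.\ Rot. & general & $\Omega(n)$ & $O(n\log n)$ & $\Theta(n\log n)$ [Thm.~\ref{thm:er}]\\
\hline
Sim.\ Rotation & labeled, general & $\Omega(\frac{\log n}{\log\log n})$ & $O(n)$ & $O(\log n)$ [Thm.~\ref{thm:sro}]\\
Sim.\ Rotation & labeled, convex & $3$ & $O(\log n)$ & $\Theta(1)$ [Thm.~\ref{thm:sro}]\\
Sim.\ Empty-Tri.\ Rot. & labeled, convex & $3$ & $O(\log n)$ & $\Theta(\log n)$ [Prop.~\ref{pro:ser}]\\
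Sim.\ Edge Slide & labeled, convex & $\Omega(\log n)$ & $O(n)$ & $O(\log^2 n)$ [Thm.~\ref{thm:labses}]\\
\hline
\end{tabular}
\caption{Worst-case diameters for $n$ points in general or convex position. The first two rows hold for both labeled and unlabeled trees.}\label{tbl}
\end{table}

\paragraph{Edge Slide.}
Aichholzer, Aurenhammer, and Hurtado~\cite{AAH} showed that slides connect $\T(S)$. Aichholzer and Reinhardt~\cite{AR} proved that $\Theta(n^2)$ single slides are necessary and sufficient in the worst case. Since a round contains $O(n)$ slides, it follows that $f_\ses(n)=\Omega(n)$~\cite{NPTZ}.

There were reasons to expect a large gain from parallelism. For flips in triangulations, it lowers the worst-case diameter from quadratic to linear~\cite{GHNPU}. For slides in convex position, it lowers the diameter from linear to logarithmic~\cite{NPTZ}. We show that one point added to a convex set can raise the number of rounds from $O(\log n)$ to $\Omega(n^2)$. Our tree has $\Theta(n)$ parts that can only be dismantled one after another, at an average cost of $\Omega(n)$ rounds each.

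\paragraph{Empty-Triangle Rotation.}
The upper bound $O(n\log n)$ is from~\cite{NPTZ}. The known lower bounds were inherited from unrestricted exchanges (see also~\cite{ABB}), for which $2n-4$ steps always suffice~\cite{AF}. We prove that the empty-triangle condition costs a logarithmic factor. The proof takes place on a perturbed grid, where a rotation moves the direction of an edge at most two steps in the Farey graph.

\paragraph{Results We Use.}
We rely on the following upper bounds for $n$-point sets.
\begin{enumerate}\itemsep0pt
\item[(U1)] Any two trees, labeled or not, are connected by $O(n\log n)$ empty-triangle rotations~\cite{NPTZ}, and by $O(n^2)$ edge slides (\cite{AR} without labels, \cite{NPTZ} with labels).
\item[(U2)] Any two unlabeled trees are connected by $O(\log n)$ simultaneous rotations, and by at most four in convex position~\cite{NPTZ}.
\item[(U3)] In convex position, any two unlabeled trees are connected by $O(\log n)$ simultaneous edge slides, and any two labeled trees by $O(\log n)$ simultaneous empty-triangle rotations~\cite{NPTZ}.
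\end{enumerate}

\subsection{Further Related Work}

Recent work has concentrated on the constant in the linear diameter bounds for convex position. For unrestricted exchanges it lies between $11/7$~\cite{BDKUV} and $5/3$~\cite{BKUV}; see~\cite{ADV} for compatible exchanges and rotations. Cano et al.~\cite{CDHU} studied empty-triangle rotations in arbitrary plane graphs. Ackerman et al.~\cite{AAB} obtained a $\Theta(n\log n)$ bound for rectangulations by a charging argument on the bit-reversal set. The link between Farey sequences and flips in lattice triangulations is well known~\cite{Epp,CMSS}, and we borrow it in Section~\ref{sec:er}.

\section{Empty-Triangle Rotation}\label{sec:er}

We assign a level to every integer vector so that the sides of an empty lattice triangle have nearly equal levels. Let
\[
v_0=(1,0),\qquad v_1=(1,1),\qquad v_{j+2}=v_j+v_{j+1}\quad(j\ge0).
\]
Every pair $v_j,v_{j+1}$ has determinant $\pm1$, so it is a basis of $\mathbb Z^2$. Consider the open double cones
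\[
C_j=\{av_j+bv_{j+1}: a,b\in\mathbb R,\ ab>0\}.
\]
They are nested, $C_0\supset C_1\supset\cdots$. Since $v_{j+2}=v_j+v_{j+1}$ and $v_{j+3}=v_j+2v_{j+1}$, every nonzero vector in the closure of $C_{j+2}$ lies in $C_j$.

The \emph{level} $\lambda(u)$ of a nonzero integer vector $u$ is the number of indices $j$ with $u\in C_j$. It is finite, because an integer vector in $C_j$ is longer than $v_{j+1}$. Parallel vectors have the same level, and
\[
\lambda(1,0)=\lambda(0,1)=0,\qquad \lambda(v_k)=k-1\quad(k\ge1).
\]

\begin{lemma}\label{lem:farey}
If $u,d\in\mathbb Z^2$ satisfy $|\det(u,d)|=1$, then $|\lambda(u)-\lambda(d)|\le2$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to show that $\lambda(d)\ge\lambda(u)-2$. We may assume that $j=\lambda(u)-3$ is nonnegative, so that $u\in C_{j+2}$. Write
\[
u=av_{j+2}+bv_{j+3},\qquad d=a'v_{j+2}+b'v_{j+3}
\]
with integer coefficients. Then $ab>0$ and $|ab'-a'b|=1$. If $a'b'<0$, then $ab'$ and $-a'b$ are nonzero integers of the same sign, and $|ab'-a'b|\ge2$. Hence $a'b'\ge0$. Thus $d$ lies in the closure of $C_{j+2}$, and so in $C_j$. This gives $\lambda(d)\ge j+1=\lambda(u)-2$.
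\end{proof}

\begin{lemma}\label{lem:triangle}
Let $p,q,r\in\mathbb Z^2$ be distinct points. If they are collinear, or if the interior of the triangle $pqr$ contains no lattice point, then $|\lambda(q-p)-\lambda(r-p)|\le4$.
\end{lemma}
\begin{proof}
In the collinear case the two levels are equal. Otherwise, translate $p$ to the origin. Let $u$ and $u'$ be the primitive integer vectors pointing toward $q$ and $r$, and let $d$ be the primitive vector in the direction of $u'-u$.

The triangle with vertices $0$, $u$, and $u+d$ is contained in $pqr$, so it has no interior lattice point. Its sides $[0,u]$ and $[u,u+d]$ are primitive. Its third side either equals $[0,u']$ or has its relative interior in the interior of $pqr$, so it is primitive as well. Pick's theorem gives $|\det(u,d)|=1$. As $u'-u$ is parallel to $d$, we also have $|\det(u',d)|=1$. Now apply Lemma~\ref{lem:farey} twice.
\end{proof}

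\begin{theorem}\label{thm:er}
There are sets $S$ of $n$ points with two trees in $\T(S)$ whose distance under empty-triangle rotations is at least $(\frac1{32}-o(1))\,n\log_2 n$. Consequently, $f_\er(n)=\Theta(n\log n)$, and the same holds for labeled trees.
\end{theorem}
\begin{proof}
Let $n\ge4$ and $m=\lfloor\sqrt n\rfloor$, and put
\[
L=\{(x,y)\in\mathbb Z^2: 0\le x<m,\ y\ge0,\ x+my<n\}.
\]
This set has $n$ points, contains $\{0,\dots,m-1\}^2$, and includes every lattice point of its convex hull. Perturb $L$ into a set $S$ in general position, and let $p^\circ\in L$ be the original position of $p\in S$. Choose the perturbation so small that noncollinear triples keep their orientation and disjoint segments stay disjoint.

\paragraph{A potential.}
For $T\in\T(S)$, let
\[
\Phi(T)=\sum_{pq\in T}\lambda(q^\circ-p^\circ).
\]
Suppose that an empty-triangle rotation replaces $pq$ by $pr$. A lattice point in the interior of $p^\circ q^\circ r^\circ$ would belong to $L$, and its perturbed copy would lie in the interior of $pqr$. So there is no such point. By Lemma~\ref{lem:triangle}, the rotation changes $\Phi$ by at most $4$.

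\paragraph{Two distant trees.}
Let $T_1$ be the perturbed copy of the comb formed by all horizontal unit segments of $L$ and the vertical unit segments on the line $x=0$. Then $T_1\in\T(S)$ and $\Phi(T_1)=0$.

Let $k=\lfloor\log_2m\rfloor$. Both coordinates of $v_k$ are at most $2^{k-1}\le m/2$. Therefore the segments
\[
[z,z+v_k],\qquad z\in\{0,\dots,\lfloor m/2\rfloor-1\}^2,
\]
have their endpoints in $L$. They are parallel and primitive, so they form a forest in which two segments can meet only at a common endpoint. The perturbed forest is noncrossing. Complete it to a triangulation of $S$, and choose a spanning tree $T_2$ of the triangulation that contains the forest. Levels are nonnegative, so $\Phi(T_2)\ge(k-1)\lfloor m/2\rfloor^2$.

Any transformation of $T_1$ into $T_2$ thus has length at least
\[
\tfrac14(k-1)\lfloor m/2\rfloor^2=\left(\tfrac1{32}-o(1)\right)n\log_2n .
\]
The matching upper bounds are in (U1).
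\end{proof}

Nichols et al.~\cite{NPTZ} also proposed a more permissive rotation, whose triangle must be free of points but may be crossed by edges. The proof above uses only this weaker condition, so that variant has worst-case diameter $\Theta(n\log n)$, too.

\section{Edge Slide}\label{sec:es}

Each slide in a round from $T$ to $T'$ determines a \emph{slide triangle}. One of its sides is removed, one is inserted, and one belongs to both trees. We allow two slides of a round to move along the same edge, so our lower bound covers both versions of the operation considered in~\cite{NPTZ}.

\subsection{The Point Set}

Let $n\ge5$ and $N=n-1$. The set $S$ consists of an \emph{apex} $w$ and a \emph{chain} $p_1,\dots,p_N$, where
\[
w=(0,n^2),\qquad p_j=(j,-j^2).
\]
We call the segments $wp_j$ \emph{spokes} and the segments $p_ip_j$ \emph{chords}.

The tangent to the parabola at $p_j$ meets the $y$-axis at height $j^2<n^2$, below $w$. Hence no spoke crosses a chord. The spoke $wp_j$ has slope $-(j+n^2/j)$, which is strictly increasing for $1\le j\le N$. For $a<b<c$, both $p_b$ and $w$ lie strictly above the line $p_ap_c$. It follows that $S$ is in general position and that $p_b$ lies in the interior of the triangle $wp_ap_c$. So the only empty triangles with vertex $w$ are
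\[
\Delta_j=wp_jp_{j+1},\qquad 1\le j<N .
\]

For a tree $T\in\T(S)$ and a chain point $z$, let $\mu_T(z)$ be the index $j$ for which the path from $w$ to $z$ in $T$ starts with the spoke $wp_j$. A round may replace linearly many edges, but it can hardly move this index.

\begin{lemma}\label{lem:speed}
If one simultaneous edge slide transforms $T$ into $T'$, then $|\mu_T(z)-\mu_{T'}(z)|\le2$ for every chain point $z$.
\end{lemma}
\begin{proof}
We first show that $\Delta_{j-1}$, $\Delta_j$, and $\Delta_{j+1}$ cannot all be slide triangles of the round. If $\Delta_j$ is one, then at least one of its two spokes is removed or inserted. That spoke is also a side of $\Delta_{j-1}$ or $\Delta_{j+1}$. If this second triangle were a slide triangle, then two different slides would remove, or insert, the same edge. This contradicts the bijection between removed and inserted edges.

Let $P$ and $P'$ be the paths from $w$ to $z$ in $T$ and $T'$. Suppose that they start with different spokes $wp_a$ and $wp_b$, where $a<b$. In their symmetric difference $D$, every vertex has even degree. Hence $D$ is a sum, modulo $2$, of fundamental cycles of edges of $T'\setminus T$ with respect to $T$. The fundamental cycle of an inserted edge is the boundary of its slide triangle, because the other two sides belong to $T$. So $D$ is a sum of boundaries of slide triangles.

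Let $J$ be the set of indices $j$ such that $\Delta_j$ occurs in this sum. The spoke $wp_j$ belongs to $D$ if and only if exactly one of $j-1$ and $j$ is in $J$. The only spokes in $D$ are $wp_a$ and $wp_b$. Therefore $J=\{a,\dots,b-1\}$, and the first paragraph gives $b-a\le2$.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:ses}
Let $n\ge5$ and $k=\lfloor(n-1)/2\rfloor$. There is a set $S$ of $n$ points, all but one of them in convex position, with two trees in $\T(S)$ whose distance under simultaneous edge slides exceeds $\binom k2$. Consequently, $f_\ses(n)=\Theta(n^2)$, and the same holds for labeled trees.
\end{theorem}
\begin{proof}
We use the point set above.

\paragraph{The two trees.}
Pair the chain points from the middle outward: for $i=1,\dots,k$, let $\ell_i=p_{k+1-i}$ and $r_i=p_{N-k+i}$. Put
\[
(a_i,b_i)=\begin{cases}(\ell_i,r_i)&\text{if $i$ is odd,}\\ (r_i,\ell_i)&\text{if $i$ is even.}\end{cases}
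\]
\emph{Leg} $i$ is the path $w,a_i,b_i$. Let $T_0$ be the union of the $k$ legs. If $N$ is odd, add the spoke to the middle point $p_{k+1}$. The chords $a_ib_i$ are nested, so $T_0\in\T(S)$. The construction has two properties.
\begin{enumerate}\itemsep0pt
\item[(i)] The positions of $a_i$ and $b_i$ along the chain differ by at least $2i-1$.
\item[(ii)] For $2\le i<k$, the neighbors of $a_i$ along the chain are $b_{i-1}$ and $b_{i+1}$. The only neighbor of $a_k$ is $b_{k-1}$.
\end{enumerate}

Consider any sequence $T_0,T_1,\dots,T_M$ of simultaneous slides in which $T_M$ is the star centered at $w$. Round $t$ transforms $T_{t-1}$ into $T_t$. Let $t_i$ be the first round in which $a_i$ or $b_i$ is a vertex of a slide triangle. Such a round exists, since the chord $a_ib_i$ has to be removed. In each of the trees $T_0,\dots,T_{t_i-1}$, the only edges incident to $a_i$ or $b_i$ are the two edges of leg $i$.

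\begin{clm}\label{clm:delay}
For every $i\in\{2,\dots,k\}$ there is an index $h\in\{i-1,i+1\}$ with $h\le k$ and $t_i\ge t_h+h$.
\end{clm}
\begin{proof}
Take a slide triangle of round $t_i$ that has $a_i$ or $b_i$ as a vertex. Two of its sides belong to $T_{t_i-1}$, and they form a path through all three vertices. Since leg $i$ is still intact, this path is either $b_i,a_i,w$, or $a_i,w,x$ for some spoke $wx$ of $T_{t_i-1}$.

The first case is impossible: by (i), the triangle $wa_ib_i$ is not empty for $i\ge2$. In the second case the triangle $wa_ix$ is empty, so $x$ is a neighbor of $a_i$ along the chain. By (ii), $x=b_h$ for some $h\in\{i-1,i+1\}$.

The spoke $wb_h$ is present in $T_{t_i-1}$ and absent from $T_0,\dots,T_{t_h-1}$. Hence $t_h<t_i$. The path from $w$ to $b_h$ starts with $wa_h$ in $T_{t_h-1}$, and with $wb_h$ in $T_{t_i-1}$. By (i) and Lemma~\ref{lem:speed},
\[
2(t_i-t_h)\ge2h-1 .
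\]
As $t_i-t_h$ is an integer, it is at least $h$.
\end{proof}

\paragraph{Adding up the delays.}
We show by downward induction that Claim~\ref{clm:delay} always holds with $h=i-1$. For $i=k$ there is no other choice. For $2\le i<k$, the previous step gives $t_{i+1}>t_i$, which rules out $h=i+1$. Thus $t_i\ge t_{i-1}+(i-1)$ for $i=2,\dots,k$, and
\[
M\ge t_k\ge t_1+\sum_{i=1}^{k-1}i\ge1+\binom k2=\left(\tfrac18-o(1)\right)n^2 .
\]
A single slide is a special case of a round, so (U1) gives the matching upper bounds.
\end{proof}

\section{Labeled Edges}\label{sec:lab}

Both upper bounds in this section reduce to permuting the labels of one fixed tree. For this we use a form of the classical three-stage routing of Bene\v{s}~\cite{Ben}. Suppose that $N$ labels occupy positions $1,\dots,N$. An \emph{A-step} exchanges the labels in any family of disjoint pairs $\{i,i+1\}$. A \emph{B-step} permutes the labels in the even positions arbitrarily.

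\begin{lemma}\label{lem:route}
Every permutation of the labels is a product of at most nine A-steps and B-steps.
\end{lemma}
\begin{proof}
Suppose first that $N$ is even, and group the positions into blocks $\{2j-1,2j\}$. Form a bipartite multigraph with one copy of the blocks on each side. For each label, join its current block to its target block. This multigraph is $2$-regular, so it is the union of two perfect matchings.

One A-step moves the labels of the first matching to even positions, and those of the second to odd positions. A B-step sends the former to their target blocks. A sequence A, B, A does the same for the latter. A final A-step orders each block, for a total of six steps.

If $N\ge3$ is odd, a preliminary sequence A, B, A brings the correct label to position $N$. The even case then applies to the other positions.
\end{proof}

\subsection{Rotation}

The question of permuting labels with a sublinear number of simultaneous rotations is raised in~\cite{NPTZ}. A constant number is enough.

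\begin{theorem}\label{thm:sro}
Any two labeled trees on $n$ points are connected by $O(\log n)$ simultaneous rotations, and by $O(1)$ simultaneous rotations if the points are in convex position.
\end{theorem}
\begin{proof}
Let $p$ be a vertex of the convex hull, and let $q_1,\dots,q_{n-1}$ be the other points in radial order around $p$. By (U2), it suffices to permute the labels of the star centered at $p$ in $O(1)$ rounds. Let $pq_i$ be position $i$. All edges used below have the form $pq_i$ or $q_iq_{i+1}$, and no two of these cross.

An A-step takes three rounds. For all its pairs $\{i,i+1\}$ in parallel, perform
\begin{equation}\label{eq:swap}
pq_i\to q_iq_{i+1},\qquad pq_{i+1}\to pq_i,\qquad q_iq_{i+1}\to pq_{i+1}.
\end{equation}

A B-step takes four rounds; here $j$ ranges over all indices with $2j\le n-1$.
\begin{enumerate}\itemsep0pt
\item Rotate every edge $pq_{2j-1}$ to $q_{2j-1}q_{2j}$.
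\item Replace the edges $pq_{2j}$ by the edges $pq_{2j-1}$. They all share the endpoint $p$, so any bijection is allowed. Choose it according to the desired permutation.
\item Rotate every edge $pq_{2j-1}$ to $pq_{2j}$.
\item Rotate every edge $q_{2j-1}q_{2j}$ back to $pq_{2j-1}$.
\end{enumerate}
Each intermediate graph is a spanning tree. By Lemma~\ref{lem:route}, at most $36$ rounds realize any permutation.
\end{proof}

\subsection{Empty-Triangle Rotation}

The empty-triangle condition rules out a constant bound. The argument is a counting argument in the spirit of~\cite{STT}.

\begin{propo}\label{pro:ser}
For every set of $n$ points, the transition graph of labeled trees under simultaneous empty-triangle rotations has diameter $\Omega(\log n)$. In convex position its diameter is $\Theta(\log n)$.
\end{propo}
\begin{proof}
There is an absolute constant $c$ such that $|\T(S)|\le c^n$~\cite{HSS}. Fix a labeled tree $T$ and an unlabeled successor $T'$. A removed edge can only be matched to the first edge of $T'$ clockwise or counterclockwise from it, around one of its two endpoints. So $T$ has at most $(4c)^n$ labeled successors. All $(n-1)!$ labelings of $T$ lie within the diameter $D$, hence $(1+(4c)^n)^D\ge(n-1)!$ and $D=\Omega(\log n)$. The upper bound is in (U3).
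\end{proof}

\subsection{Edge Slide}

We follow the sorting strategy that Bose et al.~\cite{BLPV} used for labeled triangulations and Nichols et al.~\cite{NPTZ} used for empty-triangle rotations. The sorting takes place on pendant edges, which stay put while the rest of the tree is rearranged.

\begin{lemma}\label{lem:local}
Let $T$ be a labeled tree of maximum degree at most $4$ on points in convex position. Consider a family of disjoint pairs of edges in which the two edges of each pair share a vertex or are adjacent to a common edge. Then $O(1)$ simultaneous slides exchange the labels within every pair, and restore everything else.
\end{lemma}
\begin{proof}
In convex position, two edges that are consecutive in the linear radial order at a vertex span a triangle whose interior meets no edge. Their labels can be exchanged by three slides as in~\eqref{eq:swap}, a device from~\cite{CDHU}.

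For each pair, choose one vertex or two adjacent vertices incident to both edges of the pair, and let $H$ be the subtree of all edges at the chosen vertices. It has at most seven edges. The exchanges above generate all permutations of the labels of $H$. Hence $O(1)$ slides inside the convex hull of $H$ exchange the two labels of the pair and restore the others.

Each such subtree shares a vertex with $O(1)$ others, so the subtrees split into $O(1)$ classes of vertex-disjoint subtrees. In convex position, vertex-disjoint subtrees of $T$ have disjoint convex hulls. Thus each class can be processed in parallel.
\end{proof}

\begin{theorem}\label{thm:labses}
Any two labeled trees on $n$ points in convex position are connected by $O(\log^2n)$ simultaneous edge slides.
\end{theorem}
\begin{proof}
Name the points $c_0,c_1,d_1,c_2,d_2,\dots$ in order along the convex hull. Consider the tree whose edge in position $2j-1$ is $c_{j-1}c_j$ and whose edge in position $2j$ is $c_jd_j$. By (U3), it suffices to permute the labels of this tree. An A-step takes $O(1)$ rounds by Lemma~\ref{lem:local}. By Lemma~\ref{lem:route}, it remains to implement a B-step, that is, to permute the labels of the pendant edges $c_jd_j$.

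Call the points $c_j$ the \emph{core}. The pendant edges avoid the interior of the convex hull of the core, so they never obstruct a slide within the core. Let $M$ be a noncrossing matching on core points that have pendant edges. Using hull edges of the core, extend $M$ to a noncrossing spanning tree of the core with maximum degree at most $3$. By (U3), this tree can be reached in $O(\log n)$ rounds. For every $c_ic_j\in M$, exchange the labels of $c_id_i$ and $c_jd_j$ by Lemma~\ref{lem:local}. Then reverse the rounds performed on the core, which restores its edges and labels.

Finally, every permutation of the pendant labels is a product of $O(\log n)$ such matchings. Split the row of pendant edges into two halves. Equally many labels in each half belong in the other half. Match them in nested order, exchange them, and recurse on both halves in parallel. The pairs used at one level of the recursion form a noncrossing matching. In total we use $O(\log^2n)$ rounds.
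\end{proof}

\section{Conclusions}\label{sec:con}

The worst-case diameter is $\Theta(n^2)$ under simultaneous edge slides and $\Theta(n\log n)$ under empty-triangle rotations. We have not determined the leading constants, and a logarithmic gap remains for labeled slides in convex position. Entries of the tables in~\cite{NPTZ} that are not listed in Table~\ref{tbl} are not addressed here.

We also do not resolve the two connectivity problems recalled in~\cite{NPTZ}: whether exchanges connect all plane spanning paths of a point set, and whether simultaneous compatible exchanges connect all of its polygonizations.

\end{document}
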